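# Counting finite quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract**

There are only finitely many semisimple complex Hopf algebras of a given dimension $n$. This is Ştefan's positive answer to the semisimple case of Kaplansky's tenth conjecture. We consider the problem of estimating their number.

We show that there are at most $2^{600\,n^{3/2}(\log n)^2}$ finite quantum groups (finite-dimensional Kac algebras) of dimension $n$. The main step is that such an algebra is generated by $O(\log n)$ coefficients of irreducible corepresentations. This follows from the orthogonality relations for the integral and a fourth moment estimate. For arbitrary semisimple Hopf algebras we get the bound $72^{n^2}$.

For weakly group-theoretical Hopf algebras, a class containing all cocycle bicrossproducts of finite groups, we obtain the bound $n^{C\lambda^2}$, where $\lambda$ is the number of prime factors of $n$ counted with multiplicity. This is optimal up to the constant $C$. We do not determine the true order of growth outside this class.

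## 0. Introduction

Let $h(n)$ be the number of isomorphism classes of semisimple complex Hopf algebras of dimension $n$. Let $q(n)$ count those among them that are finite quantum groups, and $w(n)$ those that are weakly group-theoretical.

Kaplansky conjectured that there are finitely many Hopf algebras of each dimension [K]. This fails in general, see e.g. [B-D-G], but Ştefan proved that $h(n)$ is finite [S]. For finite quantum groups, explicit bounds were given by Blanchard [Bl]. Applying Bézout's inequality to the structure constants in Ştefan's argument gives $h(n)\le 2^{O(n^3)}$. We know of no earlier bound of the form $2^{o(n^2)}$, even for $q(n)$.

The corresponding problem for groups is well understood. The number of groups of order $n$ is at most $2^{O((\log n)^3)}$, see [MI-N] and [P], and this order of growth is attained [Hi]. The upper bound depends on the classification of finite simple groups, which has no counterpart for Hopf algebras.

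For $n\ge2$ we prove
$$q(n)\le 2^{600\,n^{3/2}(\log n)^2},\qquad h(n)\le 72^{\,n^2},\qquad w(n)\le n^{C\lambda(n)^2},$$
with an absolute constant $C$. The last estimate settles the growth problem for weakly group-theoretical Hopf algebras, up to the value of $C$. The first two need no structural hypothesis and no classification, but *they do not settle the general problem*: they remain far above the known lower bounds.

*Content of the paper*

In *Section* 1 we bound the number of isomorphism classes in an algebraic family of coproducts. This gives the estimate for $h(n)$. It also reduces the problem to finding few generators whose coproducts have small tensor rank.

In *Section* 2 we find such generators in every finite quantum group (Theorem 2.4) and deduce the estimate for $q(n)$ (Theorem 2.5).

*Section* 3 treats the weakly group-theoretical case (Theorem 3.4). It is independent of the first two sections.

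In *Section* 4 we give examples and special cases, and in *Section* 5 we discuss what remains open.

*Notations, conventions and basic references*

All algebras are finite-dimensional, unital and defined over $\mathbb C$. Throughout, $n\ge2$ and logarithms are taken to base $2$. We write $\lambda(n)$ for the number of prime factors of $n$, counted with multiplicity. The *rank* of $t\in A\otimes A$ is the least number of elementary tensors with sum $t$.

Let $\Delta:A\to A\otimes A$ be a unital coassociative homomorphism. Then $(A,\Delta)$ is a Hopf algebra if and only if the maps
$$T_1(a\otimes b)=\Delta(a)(1\otimes b),\qquad T_2(a\otimes b)=(a\otimes1)\Delta(b)$$
are bijective [VD1]. In that case, multiplying the two legs of $T_1^{-1}(a\otimes1)$ gives $\varepsilon(a)1$.

A semisimple complex Hopf algebra is cosemisimple [L-R]. We use Ştefan's theorem in the following form [S]: *in the affine variety of bialgebra structures on $\mathbb C^n$, the structures isomorphic to a given semisimple and cosemisimple Hopf algebra form a Zariski open set.*

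A *finite quantum group* is a finite-dimensional Hopf $^*$-algebra whose underlying algebra is a C$^*$-algebra. We refer to [VD2] and [W] for these, and to [E-G-N-O] for fusion categories and their module categories.

## 1. Families of coproducts on a semisimple algebra

In this section $A$ is a semisimple algebra of dimension $n$. It is determined by the sizes of its matrix blocks, so there are at most $2^n$ possibilities for $A$.

**1.1 Proposition** Let $X\subseteq\mathbb C^m$ be the common zero set of a family of polynomials of degree at most $e$, with $e\ge1$. Let $U$ be Zariski open in $X$, and let $p\mapsto\Delta_p$ be a regular map from $U$ to the set of unital coassociative homomorphisms $A\to A\otimes A$. Then the pairs $(A,\Delta_p)$ that are Hopf algebras fall into at most $e^m$ isomorphism classes.

**Proof:** We first recall why $X$ has at most $e^m$ irreducible components. Give an irreducible variety $Y$ the weight $\deg(Y)\,e^{\dim Y}$. Intersect $Y$ with a hypersurface of degree at most $e$. Either $Y$ is unchanged, or it is replaced by components of dimension $\dim Y-1$, whose total degree is at most $e\deg Y$ by Bézout's inequality. So the total weight does not increase. We start with $\mathbb C^m$, of weight $e^m$, and impose the equations one at a time. Every weight is at least $1$, and the claim follows.

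Let $U'\subseteq U$ be the set where $(A,\Delta_p)$ is a Hopf algebra. It is defined by the invertibility of $T_1$ and $T_2$, and so it is open. The formula for the counit shows that $p\mapsto\varepsilon_p$ is regular on $U'$. Thus $U'$ maps regularly to the variety of bialgebra structures, and every structure in the image is semisimple and cosemisimple.

By Ştefan's theorem, the isomorphism classes partition $U'$ into open sets. If $Y$ is an irreducible component of $X$, then $Y\cap U'$ is empty or irreducible. Hence it meets at most one of these sets. $\square$

The strength of the resulting estimate depends on the number $m$ of parameters. We get a first reduction by fixing the coalgebra up to isomorphism as well.

**1.2 Proposition** We have $h(n)\le72^{\,n^2}$.

**Proof:** Fix $A$ and a cosemisimple coalgebra $(C,\Delta_C)$ of dimension $n$. There are at most $4^n$ such choices. Take as parameters two linear maps $f:C\to A$ and $g:A\to C$, and put $\Delta=(f\otimes f)\Delta_Cg$.

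Impose that $f$ and $g$ are mutually inverse and that $\Delta$ is unital and multiplicative. These are equations of degree at most $6$ in $2n^2$ variables, and they imply coassociativity. Every semisimple Hopf algebra of dimension $n$ arises in this way. By Proposition 1.1,
$$h(n)\le4^n\,6^{2n^2}\le72^{\,n^2}.\qquad\square$$

To get below $n^2$ parameters, we specify the coproduct on generators only.

**1.3 Proposition** Let $k,r\ge1$ be integers. Consider the semisimple Hopf algebras of dimension $n$ that are generated, as unital algebras, by $k$ elements whose coproducts have rank at most $r$. They fall into at most $n^{12knr}$ isomorphism classes.

**Proof:** Fix the algebra $A$. Call a set of words in $k$ letters *admissible* if it has $n$ elements and is closed under taking initial segments. In particular it contains the empty word. Such a set is built by repeatedly appending a letter to a word already present. So there are at most $(nk)^n$ admissible sets. Each word in one of them has length at most $n-1$, and the lengths add up to at most $n(n-1)/2$.

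If $x=(x_1,\dots,x_k)$ generates $A$, there is an admissible set $\mathcal W$ such that the elements $v(x)$, with $v\in\mathcal W$, form a basis of $A$. Indeed, a proper subspace containing $1$ cannot be stable under right multiplication by all the $x_i$. So words can be added one at a time while keeping linear independence.

Now fix $\mathcal W$. Our parameters are elements
$$x_i,\ y_{ij},\ z_{ij}\in A\qquad(1\le i\le k,\ 1\le j\le r).$$
They give a point $p\in\mathbb C^m$ with $m=kn(2r+1)\le3knr$. Put
$$t_i=\sum_j y_{ij}\otimes z_{ij}\in A\otimes A.$$
Let $D(p)$ be the determinant of the vectors $v(x)$, $v\in\mathcal W$, in a fixed basis of $A$. Where $D(p)\ne0$, define a linear map $\Delta_p$ by
$$\Delta_p(v(x))=v(t)\qquad(v\in\mathcal W).$$
It is unital because $\mathcal W$ contains the empty word.

By Cramer's rule, $\Delta_p=N_p/D(p)$. The entries of $N_p$ are polynomials of degree at most
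$$\tfrac12n(n-1)+2(n-1)\le n^2,$$
and $D$ also has degree at most $n^2$. Multiplicativity and coassociativity are expressed by
$$D(p)N_p(ab)=N_p(a)N_p(b),\qquad (N_p\otimes\iota)N_p=(\iota\otimes N_p)N_p,$$
with $a,b$ running through the basis of $A$. These equations have degree at most $2n^2\le n^3$. By Proposition 1.1, the family contains at most $n^{9knr}$ isomorphism classes of Hopf algebras.

Every Hopf algebra in the statement occurs in one of these families: take its generators $x_i$ and choose $y_{ij},z_{ij}$ with $t_i=\Delta(x_i)$. Summing over $A$ and $\mathcal W$, and using $2\le n$ and $k\le n^k$, we get at most
$$2^n(nk)^n\,n^{9knr}\le n^{2n+kn+9knr}\le n^{12knr}$$
classes. $\square$

A semisimple algebra always has two generators, but their coproducts may have rank $n$. A coefficient of an irreducible corepresentation has a coproduct of rank at most $\sqrt n$. The question is how many such coefficients are needed to generate the algebra.

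## 2. Generators of a finite quantum group

In this section $(A,\Delta)$ is a finite quantum group of dimension $n$, with integral $\varphi$ normalized by $\varphi(1)=1$. We recall the standard facts that we need.

Write $A=\bigoplus_\alpha M_{m_\alpha}(\mathbb C)$. The integral is the normalized trace of the regular representation:
$$\varphi=\sum_\alpha\frac{m_\alpha}{n}\operatorname{Tr}_\alpha.$$
Let $u^\pi=(u^\pi_{ij})$ run through the irreducible unitary corepresentations, up to equivalence, and let $d_\pi$ be their dimensions. Then
$$\Delta(u^\pi_{ij})=\sum_l u^\pi_{il}\otimes u^\pi_{lj},\qquad \sum_\pi d_\pi^2=n.$$
The elements $d_\pi^{1/2}u^\pi_{ij}$ form an orthonormal basis for the inner product $\langle a,b\rangle=\varphi(a^*b)$.

Since $S^2=\iota$, the matrix $((u^\pi_{ij})^*)$ is unitary as well. Dropping the index $\pi$, we therefore have
$$\sum_i u_{ij}^*u_{il}=\delta_{jl}1,\qquad \sum_j u_{ij}u_{kj}^*=\delta_{ik}1,\qquad \sum_j u_{ij}^*u_{kj}=\delta_{ik}1.\tag{2.1}$$

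Let $A$ act by left multiplication on the Hilbert space $\mathcal H=(A,\langle\cdot,\cdot\rangle)$. We give $B(\mathcal H)$ the Hilbert–Schmidt inner product, with norm $\|z\|^2=\operatorname{Tr}(z^*z)$. Let $A'$ be the commutant of $A$ and $E$ the orthogonal projection of $B(\mathcal H)$ onto $A'$.

*A random coefficient*

Choose $\pi$ with probability $d_\pi^2/n$. Then choose independent standard complex Gaussian variables $\xi_i,\eta_j$ and put
$$x=d_\pi^{-1/2}\sum_{i,j}\xi_i\eta_j\,u^\pi_{ij}.\tag{2.2}$$
We call any element of this form an *irreducible coefficient*. Its coproduct is
$$\Delta(x)=d_\pi^{-1/2}\sum_l\Big(\sum_i\xi_iu^\pi_{il}\Big)\otimes\Big(\sum_j\eta_ju^\pi_{lj}\Big).\tag{2.3}$$
So $\Delta(x)$ and $\Delta(x^*)$ have rank at most $d_\pi\le\sqrt n$. We write $\mathbb E$ for the expectation.

**2.1 Proposition** For all $z\in B(\mathcal H)$ we have
$$\mathbb E(x^*zx)=\mathbb E(xzx^*)=E(z).$$
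In particular, $\mathbb E(x^*x)=\mathbb E(xx^*)=1$.

**Proof:** From (2.2) we get
$$\mathbb E(x^*zx)=\frac1n\sum_{\pi,i,j}d_\pi\,(u^\pi_{ij})^*z\,u^\pi_{ij}=\frac1n\sum_b b^*zb,$$
where $b$ runs through an orthonormal basis of $A$. The last sum does not depend on the choice of this basis. Since $\varphi$ is a trace, the adjoints of an orthonormal basis form another one. Hence $\mathbb E(xzx^*)$ is given by the same expression.

Now use the basis $(n/m_\alpha)^{1/2}e^\alpha_{st}$, where the $e^\alpha_{st}$ are matrix units. The expression becomes
$$\sum_\alpha\frac1{m_\alpha}\sum_{s,t}e^\alpha_{ts}\,z\,e^\alpha_{st}.$$
This element commutes with every matrix unit, and it equals $z$ when $z\in A'$. As a map on $B(\mathcal H)$, the expression is self-adjoint. Therefore it is $E$. $\square$

We also need a fourth moment bound that does not depend on the dimension.

**2.2 Proposition** In $A$ we have $\mathbb E((x^*x)^2)\le4$ and $\mathbb E((xx^*)^2)\le4$.

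**Proof:** Fix $\pi$ and write $d=d_\pi$. We have
$$\mathbb E(\bar\xi_a\xi_b\bar\xi_c\xi_e)=\delta_{ab}\delta_{ce}+\delta_{ae}\delta_{bc},$$
and the same formula holds for $\eta$. So the conditional expectation of $d^2(x^*x)^2$, given $\pi$, is the sum of four terms. By (2.1) they are
$$\sum_{i,j,k,l}u_{ij}^*u_{ij}u_{kl}^*u_{kl}=d^2,\qquad \sum_{i,j,k,l}u_{ij}^*u_{kl}u_{kl}^*u_{ij}=d^2,$$
$$\sum_{i,j,k,l}u_{ij}^*u_{il}u_{kl}^*u_{kj}=d,\qquad \sum_{i,j,k,l}u_{ij}^*u_{kj}u_{kl}^*u_{il}=d.$$
The conditional expectation of $(x^*x)^2$ is therefore $2+2/d\le4$.

The calculation only uses that $(u_{ij})$ and $(u_{ij}^*)$ are both unitary. Exchanging these two matrices gives the second inequality. $\square$

*Reducing the commutant*

For $a\in A$, let $\operatorname{ad}a$ be the map $z\mapsto az-za$ on $B(\mathcal H)$. Its adjoint is $\operatorname{ad}a^*$.

**2.3 Proposition** Let $Z$ be a subspace of $B(\mathcal H)$ orthogonal to $A'$. There is an irreducible coefficient $x$ such that
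$$\dim\{z\in Z\mid xz=zx\}\le\tfrac{15}{16}\dim Z.$$

**Proof:** Let $x$ be random as in (2.2), and take a unit vector $z\in Z$. We have
$$\|xz-zx\|^2=\operatorname{Tr}(z^*x^*xz)+\operatorname{Tr}(z^*zxx^*)-2\operatorname{Re}\operatorname{Tr}(z^*x^*zx).$$
Since $E(z)=0$, Proposition 2.1 gives
$$\mathbb E\|(\operatorname{ad}x)z\|^2=2.\tag{2.4}$$

Next,
$$(\operatorname{ad}x^*)(\operatorname{ad}x)z=x^*xz-x^*zx-xzx^*+zxx^*.$$
By Proposition 2.2, the first and last terms have mean square norm at most $4$. For the second term, put $a=xx^*$. Then
$$\|x^*zx\|^2=\operatorname{Tr}(z^*aza)\le\|az\|\,\|za\|\le\tfrac12\big(\|az\|^2+\|za\|^2\big),$$
and so its mean is also at most $4$. The third term is treated in the same way with $a=x^*x$. The triangle inequality now gives
$$\mathbb E\|(\operatorname{ad}x^*)(\operatorname{ad}x)z\|^2\le64.\tag{2.5}$$

We may assume that $s=\dim Z>0$. Let $Q_x$ be the compression of $(\operatorname{ad}x^*)(\operatorname{ad}x)$ to $Z$. It is a positive operator with the same kernel as the restriction of $\operatorname{ad}x$ to $Z$. Summing (2.4) and (2.5) over an orthonormal basis of $Z$, we obtain
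$$\mathbb E\operatorname{Tr}Q_x=2s,\qquad \mathbb E\operatorname{Tr}Q_x^2\le64s.$$

Let $\rho$ be the largest rank of $Q_x$ over all irreducible coefficients $x$. The Cauchy–Schwarz inequality, applied to the eigenvalues, gives $(\operatorname{Tr}Q_x)^2\le\rho\operatorname{Tr}Q_x^2$. Hence
$$4s^2=(\mathbb E\operatorname{Tr}Q_x)^2\le\mathbb E\big((\operatorname{Tr}Q_x)^2\big)\le64\rho s.$$
So $\rho\ge s/16$, which proves the result. $\square$

Iteration now gives the generators that we need. The use of logarithmically many random elements follows the idea of the Alon–Roichman theorem for groups [A-R]. Here the elements are not unitary, and Proposition 2.2 replaces the norm bound that one has for group elements.

**2.4 Theorem** A finite quantum group of dimension $n$ is generated, as a unital $^*$-algebra, by at most $23\log n$ irreducible coefficients.

**Proof:** Let $Z_0$ be the orthogonal complement of $A'$ in $B(\mathcal H)$. By Proposition 2.3, we can choose irreducible coefficients $x_1,x_2,\dots$ successively so that the spaces
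$$Z_j=\{z\in Z_{j-1}\mid x_jz=zx_j\}$$
satisfy $\dim Z_j\le(15/16)^jn^2$. As $(16/15)^{11}>2$, we have $Z_\ell=0$ for $\ell=\lceil22\log n\rceil\le23\log n$.

Suppose that $z$ commutes with $x_1,\dots,x_\ell$. Then so does $z-E(z)$. This element lies in $Z_0$, hence in $Z_\ell$, and so $z\in A'$. Thus the unital $^*$-subalgebra generated by the $x_j$ has commutant $A'$. By the bicommutant theorem, it equals $A$. $\square$

We can now prove the main general estimate.

**2.5 Theorem** For an integer $d\ge1$, the finite quantum groups of dimension $n$ whose irreducible corepresentations have dimension at most $d$ fall into at most $2^{600\,nd(\log n)^2}$ isomorphism classes. In particular,
$$q(n)\le2^{600\,n^{3/2}(\log n)^2}.$$

**Proof:** The elements $x_j,x_j^*$ from the proof of Theorem 2.4 generate the algebra. Their number is $k=2\lceil22\log n\rceil\le46\log n$. By (2.3), their coproducts have rank at most $d$. Proposition 1.3 gives at most
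$$n^{12knd}\le2^{552\,nd(\log n)^2}$$
classes. For the last statement, take $d=\lfloor\sqrt n\rfloor$. $\square$

**2.6 Remark** We have counted up to isomorphism of Hopf algebras. Counting up to $^*$-isomorphism gives the same number, because the involution is unique. We recall the known argument.

Let $*$ and $\sharp$ be two involutions making $(A,\Delta)$ a finite quantum group. Then $\theta(a)=(a^*)^\sharp$ is a Hopf algebra automorphism. It preserves $\varphi$, and it has finite order because a semisimple complex Hopf algebra has a finite automorphism group [R]. For $a\neq0$ we have
$$\varphi(a^*\theta^{-1}(a))=\varphi(a^\sharp a)>0.$$
So $\theta^{-1}$ is a positive operator of finite order, and $\theta=\iota$. $\square$

## 3. The weakly group-theoretical case

In this section the dimension of a fusion category means its Frobenius–Perron dimension. Module categories are finite and semisimple.

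A *$G$-extension* of $\mathcal D$ is a fusion category with a faithful grading by a finite group $G$ and trivial component $\mathcal D$. Its dimension is $|G|\dim\mathcal D$. A fusion category is *nilpotent* if it is obtained from the category of vector spaces by a finite sequence of extensions. A semisimple Hopf algebra is *weakly group-theoretical* if its representation category is Morita equivalent to a nilpotent one [E-N-O2].

We use the following results.

i) There is an absolute constant $c$ such that the number of groups of order $g$ is at most $g^{c\lambda(g)^2}$. See [MI-N] or [P].

ii) A $G$-extension of $\mathcal D$ is determined by a homomorphism $G\to\operatorname{BrPic}(\mathcal D)$, an element of a torsor over $H^2(G,I)$, and an element of a torsor over $H^3(G,\mathbb C^\times)$. Here $\operatorname{BrPic}(\mathcal D)$ is the group of classes of invertible $\mathcal D$-bimodule categories, and $I$ is the group of invertible objects of the center of $\mathcal D$. See Theorem 1.3 of [E-N-O1].

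iii) Morita equivalent fusion categories have the same dimension, and their indecomposable module categories correspond bijectively. See [O] and [E-G-N-O].

Remark also that a group of order $g$ is generated by at most $\lambda(g)$ elements. We begin with some standard estimates for cohomology groups.

**3.1 Lemma** Let $G$ have order $g$, put $\lambda=\lambda(g)$, and let $M$ be a finite $G$-module. Then
$$|H^2(G,M)|\le|M|^{\lambda^2},\qquad |H^2(G,\mathbb C^\times)|\le g^{\lambda},\qquad |H^3(G,\mathbb C^\times)|\le g^{\lambda^2}.$$

**Proof:** The $p$-primary part of the cohomology embeds in the cohomology of a Sylow $p$-subgroup. So we may assume that $|G|=p^k$ with $k\ge1$, and that $M$ is a $p$-group. Let $Q$ be the quotient of $G$ by a central subgroup of order $p$.

The Lyndon–Hochschild–Serre spectral sequence gives
$$\dim H^j(G,\mathbb F_p)\le\sum_{i\le j}\dim H^i(Q,\mathbb F_p).$$
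By induction, $\dim H^1(G,\mathbb F_p)\le k$ and $\dim H^2(G,\mathbb F_p)\le k(k+1)/2\le k^2$. All composition factors of $M$ are trivial, and the first inequality follows.

In positive degrees, the cohomology of $\mathbb Z/p$ with coefficients in $\mathbb C^\times$ is $\mathbb F_p$ in odd degree and zero in even degree. The same spectral sequence therefore gives
$$|H^2(G,\mathbb C^\times)|\le|H^2(Q,\mathbb C^\times)|\;p^{k-1},$$
$$|H^3(G,\mathbb C^\times)|\le|H^3(Q,\mathbb C^\times)|\;p^{(k-1)^2+1}.$$
Induction yields the bounds $p^{k^2}$ and $p^{k^3}$ respectively. $\square$

Write $\mu(\mathcal C)$ for the number of equivalence classes of indecomposable module categories over $\mathcal C$. The next proof is a counting form of the Clifford theory of graded fusion categories, developed in [G] and [M-M].

**3.2 Proposition** If $\mathcal C$ is nilpotent of dimension $m$, then $\mu(\mathcal C)\le m^{2\lambda(m)}$.

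**Proof:** By induction, it is enough to show that
$$\mu(\mathcal C)\le\mu(\mathcal D)\,m^{2\lambda(|G|)}\tag{3.1}$$
when $\mathcal C$ is a $G$-extension of $\mathcal D$.

For each indecomposable $\mathcal D$-module category $\mathcal N$, fix a simple object $X$ and let $R$ be its internal endomorphism algebra in $\mathcal D$. This algebra is connected and separable. The category $\mathcal E$ of $R$-bimodules in $\mathcal C$ is a fusion category Morita equivalent to $\mathcal C$. In particular, it has at most $m$ invertible objects.

Let $\mathcal M$ be an indecomposable $\mathcal C$-module category having $\mathcal N$ as a $\mathcal D$-module summand. Let $B=\bigoplus_gB_g$ be the internal endomorphism algebra of $X$ in $\mathcal C$. Then $B_e=R$, so that $B$ is an algebra in $\mathcal E$. By Ostrik's theorem [O], $\mathcal M$ is equivalent to the category of right $B$-modules in $\mathcal C$, with $X$ corresponding to $B$. Hence $B$ is simple as a right module over itself.

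If $B_g\ne0$, it follows that $B_gB=B$, and so $B_gB_h=B_{gh}$ for all $h$. Taking $h=g^{-1}$ shows that $B_{g^{-1}}\ne0$. Then $B_{g^{-1}}B_{gh}=B_h$. We see that the support $H=\{g\mid B_g\ne0\}$ is a subgroup of $G$.

We claim that $B_g$ is invertible in $\mathcal E$ for $g\in H$. Put $P=B_g\otimes_RB_{g^{-1}}$. The multiplication map $f:P\to R$ is surjective, and associativity gives
$$f\otimes_R\iota=\iota\otimes_Rf\qquad\text{on }P\otimes_RP.$$
On $(\ker f)\otimes_RP$, the left side is zero while the right side maps onto $\ker f$. So $f$ is an isomorphism. The same holds for $g^{-1}$, and the claim follows.

The objects $B_g$, with $g\in H$, therefore form a subgroup of the group of invertible objects of $\mathcal E$. It is isomorphic to $H$, so it has a generating set with at most $\lambda(|G|)$ elements. There are at most $m^{\lambda(|G|)}$ such subgroups.

Once the subgroup is fixed, two algebra structures of this kind on $\bigoplus B_g$ differ by a $2$-cocycle on $H$ with values in $\mathbb C^\times$. If this cocycle is a coboundary, the algebras are isomorphic. By Lemma 3.1, this leaves at most $m^{\lambda(|G|)}$ possibilities. Summing over $\mathcal N$ gives (3.1). $\square$

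This also bounds the Brauer–Picard groups, which allows us to count the extensions themselves.

**3.3 Proposition** There are at most $n^{(c+12)\lambda(n)^2}$ nilpotent fusion categories of dimension $n$, up to equivalence.

**Proof:** Put $\lambda=\lambda(n)$. Such a category is obtained by successive extensions with non-trivial groups $G_1,\dots,G_t$. Write $g_i=|G_i|$ and $\lambda_i=\lambda(g_i)$. Then $\prod g_i=n$ and $\sum\lambda_i=\lambda$. Since $t\le\lambda$, there are at most $n^\lambda$ sequences $(g_i)$. For each of them, i) gives at most $n^{c\lambda^2}$ sequences of groups.

Let $\mathcal D$ be the category reached before step $i$. Its dimension $m$ divides $n$. An invertible $\mathcal D$-bimodule category is an indecomposable module category over $\mathcal D\boxtimes\mathcal D^{\mathrm{rev}}$, which is nilpotent of dimension $m^2$. Proposition 3.2 gives
$$|\operatorname{BrPic}(\mathcal D)|\le n^{8\lambda}.$$
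So there are at most $n^{8\lambda\lambda_i}$ homomorphisms from $G_i$ to this group.

The center of $\mathcal D$ has dimension $m^2$, and hence $|I|\le n^2$. By ii) and Lemma 3.1, the number of $G_i$-extensions of $\mathcal D$ is at most
$$n^{8\lambda\lambda_i}\cdot n^{2\lambda_i^2}\cdot g_i^{\lambda_i^2}\le n^{11\lambda\lambda_i}.$$
Multiplying these estimates, we find at most $n^{\lambda+c\lambda^2+11\lambda^2}$ categories. $\square$

**3.4 Theorem** With $C=c+16$, we have
$$w(n)\le n^{C\lambda(n)^2}\le2^{C(\log n)^3}.$$

**Proof:** Let $A$ be weakly group-theoretical of dimension $n$. Its representation category is the dual of a nilpotent category $\mathcal C$ of dimension $n$ with respect to an indecomposable module category. For fixed $\mathcal C$, this gives at most $\mu(\mathcal C)$ possibilities.

The Hopf algebra is recovered from its representation category together with the fiber functor. The latter is a module category of rank one. By iii), there are again at most $\mu(\mathcal C)$ possibilities. By Proposition 3.2, each $\mathcal C$ thus accounts for at most $n^{4\lambda(n)}$ Hopf algebras. Now apply Proposition 3.3. $\square$

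## 4. Examples and special cases

We first show that the orders of magnitude in Theorem 2.4 cannot be improved.

**4.1 Example** i) Let $A$ be the group algebra of $(\mathbb Z/2)^m$. Its irreducible coefficients are the scalar multiples of group elements. At least $m=\log n$ of them are needed to generate $A$.

ii) Let $A$ be the function algebra of the affine group of a field with $s\ge3$ elements, so that $n=s(s-1)$. The group has one irreducible representation of dimension $s-1$. The others are one-dimensional and trivial on the translations.

The rank of $\Delta(x)$ is the dimension of the span of the translates of $x$. If it is less than $s-1$, then $x$ is constant on the cosets of the translation subgroup. So every generating set of $A$ contains an element whose coproduct has rank at least $s-1>\sqrt n-1$. $\square$

Next we look at Theorem 3.4.

**4.2 Example** There are at least $p^{\frac2{27}m^2(m-6)}$ groups of order $p^m$, see [Hi]. Their group algebras are weakly group-theoretical and pairwise non-isomorphic as Hopf algebras. So the exponent $\lambda(n)^2$ in Theorem 3.4 has the right order. Taking $p=2$, we find that
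$$\log\sum_{n\le N}w(n)$$
lies between two positive constant multiples of $(\log N)^3$ for all large $N$. $\square$

**4.3 Example** A cocycle bicrossproduct of a matched pair of finite groups has a group-theoretical representation category [N]. The weakly group-theoretical class is closed under duality, Drinfeld twists and cocycle deformations, because these operations preserve the Morita class. So all Hopf algebras obtained from such bicrossproducts by these operations are counted by $w(n)$. $\square$

For some dimensions, the hypothesis in Theorem 3.4 is automatic.

**4.4 Corollary** If $n$ has at most two distinct prime divisors, then $h(n)\le n^{C\lambda(n)^2}$.

**Proof:** A fusion category of such a dimension is solvable, and hence weakly group-theoretical, by the Burnside theorem of [E-N-O2]. So $h(n)=w(n)$. $\square$

## 5. Conclusions and further research

We have found the order of growth for weakly group-theoretical Hopf algebras, and we have obtained the exponent $n^{3/2+o(1)}$ for all finite quantum groups.

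It is an open question whether every semisimple Hopf algebra is weakly group-theoretical, see [E-N-O2]. A positive answer, combined with Theorem 3.4, would give $h(n)\le2^{O((\log n)^3)}$. Without it, we cannot prove even that $q(n)\le2^{O(n)}$. Example 4.1.ii) shows that this cannot be reached simply by lowering the rank of the generators in Theorem 2.4.

Positivity of the integral is essential in our proof of Proposition 2.3. An algebraic proof that $O(\log n)$ irreducible coefficients generate any semisimple Hopf algebra would extend the exponent $n^{3/2+o(1)}$ from $q(n)$ to $h(n)$.

## References

**[A-R]** N. Alon & Y. Roichman: *Random Cayley graphs and expanders*. Random Structures Algorithms **5** (1994), 271–284.

**[B-D-G]** M. Beattie, S. Dăscălescu & L. Grünenfelder: *On the number of types of finite dimensional Hopf algebras*. Invent. Math. **136** (1999), 1–7.

**[Bl]** E. Blanchard: *On finiteness of the number of $N$-dimensional Hopf C$^*$-algebras*. In 'Operator theoretical methods' (Timişoara, 1998), Theta Foundation, Bucharest (2000).

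**[E-G-N-O]** P. Etingof, S. Gelaki, D. Nikshych & V. Ostrik: *Tensor categories*. Mathematical Surveys and Monographs **205**, Amer. Math. Soc. (2015).

**[E-N-O1]** P. Etingof, D. Nikshych & V. Ostrik: *Fusion categories and homotopy theory*. Quantum Topol. **1** (2010), 209–273.

**[E-N-O2]** P. Etingof, D. Nikshych & V. Ostrik: *Weakly group-theoretical and solvable fusion categories*. Adv. Math. **226** (2011), 176–205.

**[G]** C. Galindo: *Clifford theory for graded fusion categories*. Israel J. Math. **192** (2012), 841–867.

**[Hi]** G. Higman: *Enumerating $p$-groups. I: Inequalities*. Proc. London Math. Soc. (3) **10** (1960), 24–30.

**[K]** I. Kaplansky: *Bialgebras*. Lecture notes, University of Chicago (1975).

**[L-R]** R.G. Larson & D.E. Radford: *Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple*. J. Algebra **117** (1988), 267–289.

**[MI-N]** A. McIver & P.M. Neumann: *Enumerating finite groups*. Quart. J. Math. Oxford (2) **38** (1987), 473–488.

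**[M-M]** E. Meir & E. Musicantov: *Module categories over graded fusion categories*. J. Pure Appl. Algebra **216** (2012), 2449–2466.

**[N]** S. Natale: *On group theoretical Hopf algebras and exact factorizations of finite groups*. J. Algebra **270** (2003), 199–211.

**[O]** V. Ostrik: *Module categories, weak Hopf algebras and modular invariants*. Transform. Groups **8** (2003), 177–206.

**[P]** L. Pyber: *Enumerating finite groups of given order*. Ann. of Math. **137** (1993), 203–220.

**[R]** D.E. Radford: *The group of automorphisms of a semisimple Hopf algebra over a field of characteristic 0 is finite*. Amer. J. Math. **112** (1990), 331–357.

**[S]** D. Ştefan: *The set of types of $n$-dimensional semisimple and cosemisimple Hopf algebras is finite*. J. Algebra **193** (1997), 571–580.

**[VD1]** A. Van Daele: *Multiplier Hopf algebras*. Trans. Amer. Math. Soc. **342** (1994), 917–932.

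**[VD2]** A. Van Daele: *The Haar measure on finite quantum groups*. Proc. Amer. Math. Soc. **125** (1997), 3489–3500.

**[W]** S.L. Woronowicz: *Compact matrix pseudogroups*. Comm. Math. Phys. **111** (1987), 613–665.
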